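\documentclass[12pt, reqno, oneside]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\V}{V}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\soc}{\mathrm{so}}
\newcommand{\oc}{\mathrm{o}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ov}{\overline}
\newcommand{\fa}[3]{(#1 \,|\, #2)^{#3}}
\newcommand{\pair}[2]{\left\langle #1,\, #2 \right\rangle}

\title[Ninth variation characters and partial fractions]
{Littlewood and Jacobi--Trudi identities for ninth variation characters
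by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Goltsblat's Littlewood identities for the ninth
variation characters of the classical groups, and of the accompanying unflagged
Jacobi--Trudi identities for factorial characters. It covers all four types under
the original hypotheses. A partial fraction decomposition in one variable turns
Weyl's quotient of alternants, with arbitrary functions in place of the powers,
into a single determinant. Substituting Cauchy kernels gives the Littlewood
identities. Substituting factorial powers gives the Jacobi--Trudi matrices, entry
by entry. The only determinant evaluation required is Vandermonde's.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In the sixth of Macdonald's variations on Schur functions~\cite{Mac92}, the powers
$y^m$ in the bialternant formula give way to the factorial powers
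$\fa{y}{c}{m} = (y - c_0) \dotsm (y - c_{m-1})$. The Jacobi--Trudi identity
survives, provided that the parameters are shifted from one column to the next:
\[
  s_\lambda\fa{x}{c}{}
  = \det\left[ h_{\lambda_i - i + j}\fa{x}{\tau^{1-j} c}{} \right]_{i,j=1}^n,
  \qquad (\tau^r c)_m = c_{m+r}.
\]
Sergeev and Veselov~\cite{SV} obtained a Jacobi--Trudi identity with orthogonal
polynomials in the role of the powers, and Harnad and Lee~\cite{HL} allowed any
monic polynomial basis.

Foley and King~\cite{FK} put factorial powers into Weyl's formulas for the
symplectic and orthogonal characters. Their Jacobi--Trudi identities are flagged:
the number of variables changes across the matrix.

Goltsblat~\cite{Gol} extended these characters to arbitrary monic polynomial
bases, and in type A to arbitrary signatures. The main results of that paper are
four Littlewood identities for these \emph{ninth variation characters} and four
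unflagged Jacobi--Trudi identities for the factorial ones
\cite[Sections~4 and~5]{Gol}. The Littlewood identities are derived type by type
from the Cauchy--Binet formula and Cauchy's determinant. The Jacobi--Trudi
identities take three further steps. One specialises the Littlewood identities to
get generating functions, sums the proposed determinants against dual Schur
functions, and evaluates another determinant in order to recognise the Littlewood
product. This is carried out separately in types C and A, and the details in types
B and D are omitted.

\subsection{Results}

We show that all eight identities are instances of one formula. In each type we
write the character as $\chi(f_{\lambda_1+n-1}, \dotsc, f_{\lambda_n})$, where
$\chi$ is an alternating multilinear form on functions of one variable $y$.
Proposition~\ref{prop:main} states that
\begin{equation}\label{eq:intro}
  \chi(F_1, \dotsc, F_n) = \det\left[ \pair{F_i}{R_j} \right]_{i,j=1}^n .
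\end{equation}
Here the $R_j$ are explicit rational functions, and $\pair{F}{R}$ is the sum of
the values of $F$ at the poles of $R$, weighted by the residues. The proof is one
partial fraction decomposition, the same in all types.

When the $F_i$ are Cauchy kernels, the right-hand side of~\eqref{eq:intro} is a
Vandermonde determinant up to row factors. This gives the Littlewood identities
(Theorems~\ref{thm:LCBD} and~\ref{thm:LA}). When the $F_i$ are factorial powers,
it is the Jacobi--Trudi determinant (Theorems~\ref{thm:JCBD} and~\ref{thm:JA}).

The larger saving is in the Jacobi--Trudi identities. They are now proved for one
$\lambda$ at a time, without Littlewood identities, dual Schur functions,
generating functions or infinite sums. For the Littlewood identities we keep the
multilinear (Cauchy--Binet) expansion, which~\cite{Gol} credits to Ishikawa and
Wakayama. But Cauchy's determinant is no longer an input, and types C, B, D become
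one computation. No character identity is assumed, not even in the classical case
$f_m = y^m$. The N\"agelsbach--Kostka identities of \cite[Section~6]{Gol} rest on
a separate matrix inversion and are not discussed here.

The four theorems below are due to Goltsblat, and the proof has several
precedents. Obtaining a Jacobi--Trudi identity from a matrix factorisation is
classical, see Macdonald~\cite[Chapter~I.3]{Mac95} and
Fulton--Harris~\cite[Appendix~A]{FH}. The closest work is that of Harnad and
Lee~\cite{HL}, who explain their identity by a change of basis that does not
depend on the polynomial sequence. For polynomials $F_i$ in type A,
formula~\eqref{eq:intro} is essentially their result. Both \cite{SV}
and~\cite{HL} reach the classical characters of types C, B, D through the variable
$y + y^{-1}$. The functional $\pair{F}{1/P}$ of Section~\ref{sec:JT} is the
divided difference, or Lagrange functional~\cite{Las}. Chen and Louck~\cite{CL}
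applied it to factorial Schur functions, and Wu and Yang~\cite{WY} to negative
powers. What we add is the choice of the rational functions $R_j$, which absorbs
the differences between the types and produces exactly the parameter shifts
found in~\cite{Gol}.

\section{Ninth variation characters}

This section collects the definitions from~\cite{Gol}. Let $K$ be a field of
characteristic $0$ and let $x = (x_1, \dotsc, x_n)$ be indeterminates. We write
$\ov{a} = a^{-1}$ and $\V(x) = \prod_{i<j}(x_i - x_j)$. Vandermonde's formula will
be used in the form
\begin{equation}\label{eq:vdm}
  \det\left[ w_j(t_i) \right]_{i,j=1}^n = \prod_{i<j} (t_j - t_i)
  \qquad \text{if $w_j$ is monic of degree $j-1$.}
\end{equation}
A \emph{signature} is a weakly decreasing sequence $\lambda \in \mathbb{Z}^n$. It
is a \emph{partition} if $\lambda_n \ge 0$. We always put
$l_i = \lambda_i + n - i$.

\subsection{Types C, B, D}

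A sequence $\cF = (f_m)_{m \ge 0}$ in $K[y]$ is \emph{admissible} if $f_m$ is
monic of degree $m$. It is \emph{constant-term free} if $f_m(0) = 0$ for $m > 0$.

\begin{definition}
For an admissible $\cF$ and a partition $\lambda$, set
\begin{align*}
  \spc_\lambda^\cF(x) &=
  \frac{\det\left[ x_i f_{l_j}(x_i) - \ov{x}_i f_{l_j}(\ov{x}_i) \right]}
       {\det\left[ x_i f_{n-j}(x_i) - \ov{x}_i f_{n-j}(\ov{x}_i) \right]}
  && \text{(type C)}, \\
  \soc_\lambda^\cF(x) &=
  \frac{\det\bigl[ x_i^{1/2} f_{l_j}(x_i) - \ov{x}_i^{1/2} f_{l_j}(\ov{x}_i) \bigr]}
       {\det\bigl[ x_i^{1/2} f_{n-j}(x_i) - \ov{x}_i^{1/2} f_{n-j}(\ov{x}_i) \bigr]}
  && \text{(type B)}, \\
  \oc_\lambda^\cF(x) &=
  \frac{\eta \det\left[ f_{l_j}(x_i) + f_{l_j}(\ov{x}_i) \right]}
       {\frac12 \det\left[ f_{n-j}(x_i) + f_{n-j}(\ov{x}_i) \right]}
  && \text{(type D)},
\end{align*}
where $\eta = \frac12$ if $\lambda_n = 0$ and $\eta = 1$ otherwise.
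\end{definition}

In type D we assume throughout that $\cF$ is constant-term free, as do the
corresponding theorems of~\cite{Gol}.

\subsection{Type A}

Extend $\cF$ by letting $f_{-m}$, for $m > 0$, be any power series in $\ov{y}$ of
order $m$. For a signature $\lambda$, set
\[
  s_\lambda^\cF(x) = \det\left[ f_{l_j}(x_i) \right] \big/
                     \det\left[ f_{n-j}(x_i) \right].
\]
We write $\ch_\lambda^\cF$ for the character of whichever type is under
discussion.

Let $n = p + q$ with $p, q \ge 0$, and let $\mu$, $\nu$ be partitions with at most
$p$ and $q$ parts. Put
$(\mu, \nu) = (\mu_1, \dotsc, \mu_p, -\nu_q, \dotsc, -\nu_1)$. Subtracting $q$
from every entry gives the signature $(\mu,\nu) - (q^n)$, for which
\begin{equation}\label{eq:l}
  l_i = \mu_i + p - i \quad (1 \le i \le p), \qquad
  l_{p+i} = -\nu_{q-i+1} - i \quad (1 \le i \le q).
\end{equation}

\begin{example}
Let $c = (c_m)_{m \in \mathbb{Z}}$ be elements of $K$, for instance indeterminates
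adjoined to $\mathbb{Q}$. Extend the factorial powers by
$\fa{y}{c}{-m} = 1/\bigl((y - c_{-1}) \dotsm (y - c_{-m})\bigr)$. Then
\begin{equation}\label{eq:mult}
  \fa{y}{\tau^{-r} c}{r} \, \fa{y}{c}{l} = \fa{y}{\tau^{-r} c}{l + r}
  \qquad (r, l \in \mathbb{Z}).
\end{equation}
The choice $f_m = \fa{y}{c}{m}$ gives the \emph{factorial characters}
$\ch_\lambda\fa{x}{c}{}$. In any number of variables we put
\[
  h_k\fa{x}{c}{} = s_{(k, 0, \dotsc, 0)}\fa{x}{c}{}, \qquad
  g_k\fa{x}{c}{} = s_{(-1, \dotsc, -1, -k-1)}\fa{x}{c}{} \qquad (k \ge 0),
\]
and $h_k = g_k = 0$ for $k < 0$.
\end{example}

\subsection{Dual Schur functions}

Expanding each power of $y$ in the triangular system $(f_m)$ determines series
$\hat f_m(u)$ of order $m$ and polynomials $\check f_m(v)$ of degree $m$ with
\begin{equation}\label{eq:dual}
  \frac{1}{1 - uy} = \sum_{m \ge 0} f_m(y) \hat f_m(u), \qquad
  \frac{1}{1 - v\ov{y}} = \sum_{m \ge 0} f_{-m}(y) \check f_m(v).
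\end{equation}
Since $f_0 = 1$, we have $\check f_0 = 1$ and $\check f_m(0) = 0$ for $m > 0$.
Subtracting $1$ from the second expansion and dividing by $v$, we get
\begin{equation}\label{eq:ddual}
  \frac{1}{y - v} = \sum_{m \ge 0} f_{-1-m}(y) \, \frac{\check f_{m+1}(v)}{v}.
\end{equation}
The \emph{dual} and \emph{double dual Schur functions}, in
$u = (u_1, \dotsc, u_p)$ and $v = (v_1, \dotsc, v_q)$, are
\[
  \hat s_\mu^\cF(u) = \frac{\det\bigl[ \hat f_{\mu_j + p - j}(u_i) \bigr]}{\V(u)},
  \qquad
  \check s_\nu^\cF(v) =
  \frac{\det\bigl[ \check f_{\nu_j + q - j + 1}(v_i) / v_i \bigr]}{\V(v)}.
\]

\section{Partial fractions}

In this section we prove formula~\eqref{eq:intro}.

\subsection{Characters as an alternating form}

A rational function of $y$ that vanishes at infinity and has only simple poles is
uniquely a finite sum $R = \sum_t r_t / (y - t)$. If $F$ is defined at these
poles, put
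\[
  \pair{F}{R} = \sum_t r_t F(t).
\]
This pairing is bilinear, and by its definition
\begin{equation}\label{eq:kernel}
  \pair{\frac{1}{a - by}}{R} = \frac{1}{b} \, R\Bigl(\frac{a}{b}\Bigr).
\end{equation}

Each type is encoded by a variable $z$ and a polynomial $\kappa$:
\[
  \begin{array}{c|cccc}
    & \text{C} & \text{B} & \text{D} & \text{A} \\ \hline
    z & y + \ov{y} & y + \ov{y} & y + \ov{y} & y \\
    \kappa(u) & 1 & 1 + u & 1 - u^2 & 1
  \end{array}
\]
Let $z_k$ be the value of $z$ at $y = x_k$, and put
$E_k = \kappa(\ov{y}) / (z - z_k)$. In type A this is $1/(y - x_k)$. In the other
types $z - z_k = \ov{y}(y - x_k)(y - \ov{x}_k)$, and so
\begin{align*}
  \text{C:} \quad E_k &= \frac{y}{(y - x_k)(y - \ov{x}_k)}
    = \frac{1}{x_k - \ov{x}_k}
      \left( \frac{x_k}{y - x_k} - \frac{\ov{x}_k}{y - \ov{x}_k} \right), \\
  \text{B:} \quad E_k &= \frac{y + 1}{(y - x_k)(y - \ov{x}_k)}
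    = \frac{1}{x_k^{1/2} - \ov{x}_k^{1/2}}
      \left( \frac{x_k^{1/2}}{y - x_k} - \frac{\ov{x}_k^{1/2}}{y - \ov{x}_k} \right), \\
  \text{D:} \quad E_k &= \frac{y - \ov{y}}{(y - x_k)(y - \ov{x}_k)}
    = \frac{1}{y - x_k} + \frac{1}{y - \ov{x}_k} - \frac{1}{y}.
\end{align*}
Define the alternating multilinear form
\[
  \chi(F_1, \dotsc, F_n)
  = \frac{\det\left[ \pair{F_i}{E_k} \right]_{i,k=1}^n}{\V(z_1, \dotsc, z_n)}.
\]

\begin{lemma}\label{lem:char}
In every type, $\ch_\lambda^\cF(x) = \chi(f_{l_1}, \dotsc, f_{l_n})$.
\end{lemma}

\begin{proof}
By the formulas for $E_k$, the pairings $\pair{f_m}{E_k}$ are the entries of the
$k$-th row of the defining alternants, up to a row factor that cancels in the
quotient. In type D there is also the term $-f_m(0)$. It vanishes for $m > 0$ and
halves the column with $m = 0$, which accounts for the factors $\eta$ and
$\frac12$. Finally, $\pair{f_m}{E_k}$ is a monic polynomial of degree $m$ in $z_k$
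for $m \ge 0$: in types C, B, D it is a Laurent polynomial with top term $x_k^m$,
invariant under $x_k \mapsto \ov{x}_k$. Hence the denominator
$\det\left[ \pair{f_{n-i}}{E_k} \right]$ equals $\V(z_1, \dotsc, z_n)$.
\end{proof}

\subsection{Determinantal formula}

\begin{proposition}\label{prop:main}
Let $w_1, \dotsc, w_n$ be monic polynomials of degrees $0, \dotsc, n-1$, and put
\[
  R_j = \kappa(\ov{y}) \, \frac{w_j(z)}{Q(z)}, \qquad
  Q(z) = \prod_{k=1}^n (z - z_k).
\]
Then $\chi(F_1, \dotsc, F_n) = \det\left[ \pair{F_i}{R_j} \right]_{i,j=1}^n$ for
any $F_1, \dotsc, F_n$.
\end{proposition}

\begin{proof}
Decomposing $w_j(z)/Q(z)$ into partial fractions in $z$ gives
$R_j = \sum_k E_k M_{kj}$, where $M_{kj} = w_j(z_k)/Q'(z_k)$. Thus the matrix
$\left[\pair{F_i}{R_j}\right]$ is the product of $\left[\pair{F_i}{E_k}\right]$
and $M$. By~\eqref{eq:vdm},
\[
  \det M = \frac{\prod_{i<k}(z_k - z_i)}{\prod_{i \ne k}(z_k - z_i)}
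         = \frac{1}{\V(z_1, \dotsc, z_n)}. \qedhere
\]
\end{proof}

\section{Littlewood identities}

In this section we evaluate $\chi$ on Cauchy kernels. Here $w_j(z) = z^{j-1}$.

\subsection{Types C, B, D}

\begin{theorem}\label{thm:LCBD}
Let $\cF$ be admissible, and constant-term free in type D. As power series in
$u = (u_1, \dotsc, u_n)$,
\[
  \sum_{\ell(\lambda) \le n} \ch_\lambda^\cF(x) \, \hat s_\lambda^\cF(u)
  = \frac{\prod_{i=1}^n \kappa(u_i) \, \prod_{i<j} (1 - u_i u_j)}
         {\prod_{i,k=1}^n (1 - x_k u_i)(1 - \ov{x}_k u_i)},
\]
where $\kappa(u) = 1$, $1 + u$, $1 - u^2$ for $\ch = \spc$, $\soc$, $\oc$
respectively.
\end{theorem}

In types B and D the numerator is
$\prod_{i \le j}(1 - u_i u_j) / \prod_i (1 - u_i)$ and
$\prod_{i \le j}(1 - u_i u_j)$, which is how it is written in~\cite{Gol}.

\begin{proof}
Take $F_i = 1/(1 - u_i y)$ and expand it by~\eqref{eq:dual}. As $\chi$ is
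multilinear and alternating,
\[
  \chi(F_1, \dotsc, F_n)
  = \sum_{l_1 > \dotsb > l_n \ge 0} \chi(f_{l_1}, \dotsc, f_{l_n})
    \det\bigl[ \hat f_{l_j}(u_i) \bigr],
\]
which is $\V(u)$ times the left-hand side, by Lemma~\ref{lem:char}. On the other
hand, \eqref{eq:kernel} gives
\[
  \pair{F_i}{R_j} = \ov{u}_i R_j(\ov{u}_i)
  = \frac{\kappa(u_i) \, u_i^{n-1} (u_i + \ov{u}_i)^{j-1}}
         {\prod_k (1 - x_k u_i)(1 - \ov{x}_k u_i)}.
\]
Apply Proposition~\ref{prop:main} and note that, by~\eqref{eq:vdm},
\[
  \det\left[ u_i^{n-1} (u_i + \ov{u}_i)^{j-1} \right]
  = \prod_{i<j} u_i u_j (u_j + \ov{u}_j - u_i - \ov{u}_i)
  = \V(u) \prod_{i<j} (1 - u_i u_j). \qedhere
\]
\end{proof}

\subsection{Type A}

\begin{theorem}\label{thm:LA}
Let $n = p + q$, $u = (u_1, \dotsc, u_p)$ and $v = (v_1, \dotsc, v_q)$. Then
\[
  \sum_{\substack{\ell(\mu) \le p \\ \ell(\nu) \le q}}
  s_{(\mu,\nu) - (q^n)}^\cF(x) \, \hat s_\mu^\cF(u) \, \check s_\nu^\cF(v)
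  = \frac{\prod_{i=1}^p \prod_{j=1}^q (1 - u_i v_j)}
         {\prod_{k=1}^n \Bigl( \prod_{i=1}^p (1 - x_k u_i)
                               \prod_{j=1}^q (x_k - v_j) \Bigr)}.
\]
\end{theorem}

The right-hand side is expanded in $K[x_1^{\pm1}, \dotsc, x_n^{\pm1}]^{S_n}[[u,v]]$.
The sum is read coefficientwise in $x, u, v$. This is legitimate: $\hat f_m$ and
$f_{-m}$ have order $m$, so a given degree in $u$ bounds $|\mu|$, and a given
degree in $x$ then bounds $|\nu|$. The same bounds justify the expansion below.

\begin{proof}
Take $F_i = 1/(a_i - b_i y)$, where $(a_i, b_i)$ runs through
\[
  (1, u_1), \dotsc, (1, u_p), \ (-v_q, -1), \dotsc, (-v_1, -1).
\]
Expanding by~\eqref{eq:dual} and~\eqref{eq:ddual}, we write
$\chi(F_1, \dotsc, F_n)$ as
\[
  \sum_{\substack{\alpha_1 > \dotsb > \alpha_p \ge 0 \\
                  \beta_1 > \dotsb > \beta_q \ge 0}}
  \chi(f_{\alpha_1}, \dotsc, f_{\alpha_p}, f_{-1-\beta_q}, \dotsc, f_{-1-\beta_1})
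  \det\bigl[ \hat f_{\alpha_j}(u_i) \bigr]
  \det\bigl[ \check f_{\beta_j + 1}(v_i)/v_i \bigr].
\]
Put $\alpha_j = \mu_j + p - j$ and $\beta_j = \nu_j + q - j$. By~\eqref{eq:l} and
Lemma~\ref{lem:char}, this sum is $\V(u)\V(v)$ times the left-hand side. On the
other hand, \eqref{eq:kernel} gives
$\pair{F_i}{R_j} = a_i^{j-1} b_i^{n-j} / \prod_k (a_i - b_i x_k)$. Apply
Proposition~\ref{prop:main} and note that, by~\eqref{eq:vdm},
\[
  \det\bigl[ a_i^{j-1} b_i^{n-j} \bigr] = \prod_{i<j} (a_j b_i - a_i b_j)
  = \V(u) \V(v) \prod_{i=1}^p \prod_{j=1}^q (1 - u_i v_j). \qedhere
\]
\end{proof}

\section{Jacobi--Trudi identities}\label{sec:JT}

In this section we evaluate $\chi$ on factorial powers. Nothing from the previous
section is used. By Lemma~\ref{lem:char} and Proposition~\ref{prop:main},
\begin{equation}\label{eq:JT}
  \ch_\lambda\fa{x}{c}{} = \det\left[ \pair{\fa{y}{c}{l_i}}{R_j} \right]_{i,j=1}^n,
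\end{equation}
so it remains to choose the $w_j$ and to name the entries.

\subsection{Matrix entries}

Let $Y = (y_1, \dotsc, y_N)$ be distinct points and $P(y) = \prod_k (y - y_k)$.
When $l < 0$ below, the $y_k$ are taken to be indeterminates.

\begin{lemma}\label{lem:entry}
For $0 \le r < N$ and $l \in \mathbb{Z}$,
\[
  \pair{\fa{y}{c}{l}}{\frac{\fa{y}{\tau^{-r}c}{r}}{P}}
  = \begin{cases}
      h_{l + r - N + 1}\fa{Y}{\tau^{-r} c}{} & \text{if } l \ge 0, \\
      (-1)^{N-1} g_{-l-r-1}\fa{Y}{\tau^{-r} c}{} & \text{if } l < 0.
    \end{cases}
\]
\end{lemma}

\begin{proof}
Put $m = l + r$ and $d = \tau^{-r} c$. By~\eqref{eq:mult}, the left-hand side is
\[
  \sum_{k=1}^N \frac{\fa{y_k}{d}{m}}{P'(y_k)}
  = \frac{1}{\V(Y)}
    \det\left[ \fa{y_k}{d}{m}, \ \fa{y_k}{d}{N-2}, \ \dotsc, \ \fa{y_k}{d}{0}
        \right]_{k=1}^N,
\]
as one sees by expanding along the first column, whose minors are Vandermonde
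determinants. For $m \ge N-1$ this quotient is the definition of
$h_{m-N+1}\fa{Y}{d}{}$. For $m < 0$, moving the first column to the end gives
$(-1)^{N-1} g_{-m-1}\fa{Y}{d}{}$. For $0 \le m \le N-2$ two columns agree, and the
quotient vanishes together with $h_{m-N+1}$ and $g_{-m-1}$. This covers both
cases, because $l \ge 0$ implies $m \ge 0$, and $l < 0$ implies $m \le N-2$.
\end{proof}

\subsection{Types C, B, D}

\begin{theorem}\label{thm:JCBD}
Suppose that $c_m = 0$ for $m < 0$, and in type D also that $c_0 = 0$. For every
partition $\lambda$ with at most $n$ parts we have the following identities, with
determinants of order $n$:
\begin{align*}
  \spc_\lambda\fa{x}{c}{} &= \frac12 \det\left[
      h_{\lambda_i - i + j}\fa{x, \ov{x}}{\tau^{1-n-j} c}{}
    + h_{\lambda_i - i - j + 2}\fa{x, \ov{x}}{\tau^{-1-n+j} c}{} \right], \\
  \soc_\lambda\fa{x}{c}{} &= \det\left[
      h_{\lambda_i - i + j}\fa{x, \ov{x}, 1}{\tau^{-n-j} c}{}
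    - h_{\lambda_i - i - j}\fa{x, \ov{x}, 1}{\tau^{-n+j} c}{} \right], \\
  \oc_\lambda\fa{x}{c}{} &= \det\left[
      h_{\lambda_i - i + j}\fa{x, \ov{x}}{\tau^{1-n-j} c}{}
    - h_{\lambda_i - i - j}\fa{x, \ov{x}}{\tau^{1-n+j} c}{} \right].
\end{align*}
\end{theorem}

\begin{proof}
Choose $Y$ and $w_j$ as in the table. The last column follows from
$Q(z) = \ov{y}^{\,n} \prod_k (y - x_k)(y - \ov{x}_k)$ and
$y - \ov{y} = (y-1)(1 + \ov{y}) = y(1 - \ov{y}^2)$.
\[
  \renewcommand{\arraystretch}{1.3}
  \begin{array}{c|cccc}
    & Y & N & w_j(z) & R_j \\ \hline
    \text{C} & (x, \ov{x}) & 2n & y^{j-1} + \ov{y}^{j-1}
      & (y^{n+j-1} + y^{n-j+1})/P \\
    \text{B} & (x, \ov{x}, 1) & 2n+1 & (y^j - \ov{y}^j)/(y - \ov{y})
      & (y^{n+j} - y^{n-j})/P \\
    \text{D} & (x, \ov{x}) & 2n & (y^j - \ov{y}^j)/(y - \ov{y})
      & (y^{n+j-1} - y^{n-j-1})/P
  \end{array}
\]
Each $w_j$ is a monic polynomial of degree $j-1$ in $z$, except that $w_1 = 2$ in
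type C. This exception produces the factor $\frac12$.

For $r \ge 0$ the hypothesis gives $\fa{y}{\tau^{-r}c}{r} = y^r$. So, for
$l \ge 0$ and $0 \le r < N$, Lemma~\ref{lem:entry} reads
\begin{equation}\label{eq:entry}
  \pair{\fa{y}{c}{l}}{y^r / P} = h_{l + r - N + 1}\fa{Y}{\tau^{-r} c}{}.
\end{equation}
The only exponent in the table outside this range is $r = -1$, in type D with
$j = n$. There $c_0 = 0$, and \eqref{eq:entry} still holds. Indeed, if $l > 0$,
then $\fa{y}{c}{l} = y \fa{y}{\tau c}{l-1}$ vanishes at the extra pole $0$, so the
left-hand side is $\pair{\fa{y}{\tau c}{l-1}}{1/P} = h_{l-N}\fa{Y}{\tau c}{}$. If
$l = 0$, it is the sum of all residues of $1/(yP)$, which is $0 = h_{-N}$.

Substituting~\eqref{eq:entry} with $l = \lambda_i + n - i$ into~\eqref{eq:JT}
gives the three matrices of the theorem.
\end{proof}

\begin{remark}
The proof works for any admissible $\cF$, constant-term free in type D. Put
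$\cF^{[r]} = (1, y, \dotsc, y^{r-1}, y^r f_0, y^r f_1, \dotsc)$ for $r \ge 0$, and
in type D put $\cF^{[-1]} = (f_1/y, f_2/y, \dotsc)$. Then
Theorem~\ref{thm:JCBD} holds for $\ch_\lambda^\cF$, with
$h_k\fa{Y}{\tau^{-r}c}{}$ replaced by $s_{(k,0,\dotsc,0)}^{\cF^{[r]}}(Y)$ for
$k \ge 0$ and by $0$ for $k < 0$.
\end{remark}

\subsection{Type A}

\begin{theorem}\label{thm:JA}
Let $c$ be arbitrary and $n = p + q$, and let $\mu$, $\nu$ be partitions with at
most $p$ and $q$ parts. Then
\[
  s_{(\mu,\nu) - (q^n)}\fa{x}{c}{}
  = \det\begin{bmatrix}
      \bigl( g_{\nu_{q-i+1} + i - j}\fa{x}{\tau^{1-j} c}{} \bigr)_{1 \le i \le q,\ 1 \le j \le n}
      \\[1ex]
      \bigl( h_{\mu_i - q - i + j}\fa{x}{\tau^{1-j} c}{} \bigr)_{1 \le i \le p,\ 1 \le j \le n}
    \end{bmatrix}.
\]
\end{theorem}

\begin{proof}
Take $Y = x$ and $w_j = \fa{y}{\tau^{1-j} c}{j-1}$, so that $R_j = w_j / P$.
By~\eqref{eq:l} and Lemma~\ref{lem:entry} with $r = j-1$, the first $p$ rows
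of~\eqref{eq:JT} form the $h$-block, and the last $q$ rows form $(-1)^{n-1}$ times
the $g$-block. Exchanging the two blocks contributes $(-1)^{pq}$. The total sign is
$(-1)^{(n-1)q + pq} = (-1)^{q(q-1)} = 1$.
\end{proof}

\begin{thebibliography}{Mac95}

\bibitem[CL93]{CL}
W.~Y.~C. Chen and J.~D. Louck, \emph{The factorial Schur function},
J. Math. Phys. \textbf{34} (1993), 4144--4160.

\bibitem[FH91]{FH}
W. Fulton and J. Harris, \emph{Representation Theory: A First Course},
Graduate Texts in Mathematics 129, Springer, New York, 1991.

\bibitem[FK18]{FK}
A.~M. Foley and R.~C. King, \emph{Factorial characters of the classical Lie groups},
European J. Combin. \textbf{70} (2018), 325--353.

\bibitem[Gol23]{Gol}
M. Goltsblat, \emph{Ninth variation of classical group characters of type A--D and
Littlewood identities}, Electron. J. Combin. \textbf{30} (2023), no.~4, P4.9;
arXiv:2111.09359.

\bibitem[HL13]{HL}
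J. Harnad and E. Lee, \emph{Symmetric polynomials, generalized Jacobi--Trudi
identities and $\tau$-functions}, arXiv:1304.0020.

\bibitem[Las03]{Las}
A. Lascoux, \emph{Symmetric Functions and Combinatorial Operators on Polynomials},
CBMS Regional Conference Series in Mathematics 99, Amer. Math. Soc., 2003.

\bibitem[Mac92]{Mac92}
I.~G. Macdonald, \emph{Schur functions: theme and variations},
S\'eminaire Lotharingien de Combinatoire (Saint-Nabor, 1992),
Publ. Inst. Rech. Math. Av. 498, Strasbourg, 1992, 5--39.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[SV14]{SV}
A.~N. Sergeev and A.~P. Veselov, \emph{Jacobi--Trudy formula for generalized Schur
polynomials}, Mosc. Math. J. \textbf{14} (2014), 161--168.

\bibitem[WY05]{WY}
S.~Y.~J. Wu and A.~L.~B. Yang, \emph{Division and the Giambelli identity},
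arXiv:math/0504487.

\end{thebibliography}

\end{document}
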